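\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Gaif}{\mathsf{Gaif}}
\newcommand{\Str}{\mathsf{Str}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Preservation theorems on minor-closed classes classified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the proper minor-closed classes of graphs on which the {\L}o\'s-Tarski theorem holds. They are exactly those in which a piece that occurs many times over a fixed set of vertices can be amalgamated once more. The same condition characterises homomorphism preservation for the structures whose Gaifman graphs lie in the class, and it is decidable from the excluded minors. The characterisation extends to all classes defined by finitely many excluded topological minors. This gives a converse to the amalgamation theorems of [Atserias et al., SICOMP 2008] and [Dawar and Eleftheriadis, MFCS 2024]. We also show that homomorphism preservation fails, already for uncoloured graphs, on every proper minor-closed class of unbounded treewidth. In particular, it holds on the $K_t$-minor-free graphs if, and only if, $t\leq 4$.
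\end{abstract}

\maketitle

\section{Introduction}

A preservation theorem says that a semantic closure property of a first-order sentence can always be made visible in its syntax. By the {\L}o\'s-Tarski theorem, the sentences preserved under extensions are, up to equivalence, the existential ones. By the homomorphism preservation theorem, those preserved under homomorphisms are the existential-positive ones. Over the class of all finite structures the first statement is false~\cite{tait} and the second is true~\cite{rossman}. Neither fact is inherited by subclasses, and it has long been a goal of finite model theory to understand which tame classes satisfy the two theorems.

Classes with excluded minors have been the main test case. Atserias, Dawar and Grohe~\cite{adg} proved extension preservation for structures of bounded degree and for structures of treewidth at most $k$, and refuted it for planar graphs. Atserias, Dawar and Kolaitis~\cite{adk} asserted homomorphism preservation for every class that excludes a minor and is closed under substructures and disjoint unions. Dawar and Eleftheriadis~\cite{de} discovered a gap in that argument. They showed that homomorphism preservation fails on planar graphs and on $K_5$-minor-free graphs, and they repaired the positive result by assuming closure under amalgamation over \emph{bottlenecks}. Further sufficient conditions for extension preservation are due to Eleftheriadis~\cite{dense}, for dense classes. Lopez~\cite{lopez} reduced extension preservation on hereditary classes closed under disjoint unions to the same question about their local neighbourhoods. For minor-closed classes, this leaves sufficient conditions on one side and a few individual counterexamples on the other. In particular, it does not tell us whether amalgamation is a requirement of the proofs or of the theorems.

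We show that it is a requirement of the theorems. Say that a class $\C$ of graphs has \emph{petal amalgamation} if the following holds for every graph $K$ and $S\subseteq V(K)$: whenever a member of $\C$ contains sufficiently many copies of $K$ that pairwise meet exactly in $S$, one more copy can be glued on along $S$ without leaving $\C$. Our main result, Theorem~\ref{thm:main}, concerns the classes defined by finitely many excluded topological minors. These include all proper minor-closed classes, and the graphs of degree at most $k$. For such a class $\C$, petal amalgamation is equivalent to extension preservation on $\C$. It is also equivalent to extension preservation, and to homomorphism preservation, on the structures of all vocabularies whose Gaifman graphs lie in $\C$. For minor-closed classes these properties can be decided from the list of excluded minors (Theorem~\ref{thm:decide}).

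Homomorphism preservation for uncoloured graphs is formally weaker, but it too fails very widely. We prove that a proper minor-closed class with this property has bounded treewidth (Theorem~\ref{thm:planar}). This rules out the graphs embeddable in any fixed surface, the apex graphs, the linklessly embeddable graphs, and the $H$-minor-free graphs for every non-planar $H$. If the excluded minors are $3$-connected, then the uncoloured property is again equivalent to petal amalgamation (Theorem~\ref{thm:3conn}).

The main work lies in the necessity of amalgamation. We show that any failure of it can be reduced to a periodic configuration, which we call a locked necklace. The class then leaves so little room around the necklace that a reachability query becomes first-order definable. The idea of defining reachability by the absence of dead ends is taken from the planar counterexamples of~\cite{adg,de}, which rely on particular planar graphs. Our argument needs no information about the class beyond its closure under topological minors. The proof of sufficiency adapts the method of~\cite{adg} so that only pieces of bounded size are amalgamated.

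Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:necklace} introduces necklaces, and Section~\ref{sec:fail} turns them into counterexamples. Section~\ref{sec:hold} proves sufficiency and deduces the classification. Section~\ref{sec:plain} treats homomorphism preservation for uncoloured graphs.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. Graphs and structures are finite unless we say otherwise, and vocabularies are finite and relational. A \emph{coloured graph} is a graph expanded by finitely many unary relations, which may overlap. For a class $\C$ of graphs, $\Str_\tau(\C)$ is the class of $\tau$-structures $M$ whose Gaifman graph $\Gaif(M)$ belongs to $\C$. Distances and balls in a structure refer to its Gaifman graph.

A graph $F$ is a \emph{topological minor} of $G$ if some subdivision of $F$ is a subgraph of $G$. A class of graphs is \emph{proper} if it omits some graph. It is \emph{finitely defined} if it consists of the graphs having no topological minor in a given finite non-empty set. Every proper minor-closed class is finitely defined. Indeed, it has finitely many excluded minors~\cite{rs20}, and excluding one minor amounts to excluding finitely many topological minors. We also use the grid theorem~\cite{rs5}: the graphs excluding a planar graph $F$ as a minor have treewidth bounded by a computable function of $F$.

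A class has the \emph{extension preservation property} if every first-order sentence preserved by embeddings between its members is equivalent, over the class, to an existential sentence. The \emph{homomorphism preservation property} is defined likewise, with homomorphisms and existential-positive sentences. A model of $\phi$ is \emph{minimal} if none of its proper induced substructures satisfies $\phi$.

\begin{lemma}[{\cite[Lemma~2.2 and Corollary~2.3]{de}}]\label{lem:minimal}
Over a class closed under induced substructures, a sentence preserved by extensions (resp.\ homomorphisms) is equivalent to an existential (resp.\ existential-positive) one if, and only if, it has finitely many minimal models in the class. For such a class, extension preservation implies homomorphism preservation.
\end{lemma}

Gaifman's theorem~\cite{gaifman} states that every sentence is equivalent to a Boolean combination of \emph{basic local sentences}
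\[\exists x_1\dots\exists x_m\Bigl(\bigwedge_{i\neq j}\dist(x_i,x_j)>2\rho\ \wedge\ \bigwedge_i\psi(x_i)\Bigr),\]
where the truth of the \emph{local condition} $\psi(x)$ depends only on the $\rho$-ball of $x$. We call $\rho$ the radius and $m$ the width of the sentence.

Finally, given a linear order on the vertices of a graph, let $W_r(v)$ be the set of vertices $u$ for which there is a path of length at most $r$ from $v$ to $u$ whose least vertex is $u$. Classes excluding a topological minor have bounded weak colouring numbers.

\begin{theorem}[see {\cite[Section~3]{gkrss}}]\label{thm:wcol}
If $\C$ excludes a topological minor, then for every $r$ there is a $c$ such that every $G\in\C$ has a linear order with $|W_r(v)|\leq c$ for all vertices $v$.
\end{theorem}

\section{Petal amalgamation and necklaces}\label{sec:necklace}

Let $G$ and $K$ be graphs and $S\subseteq V(G)\cap V(K)$. A \emph{copy of $K$ over $S$} in $G$ is the image of an injective homomorphism $K\to G$ that fixes $S$ pointwise. Its \emph{body} is the part outside $S$. We write $G\oplus_S K$ for the union of $G$ with a copy of $K$ over $S$ whose body consists of new vertices.

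\begin{definition}
A class $\C$ has \emph{petal amalgamation} if for every graph $K$ and $S\subseteq V(K)$ there is an $n$ with the following property. If $G\in\C$ contains $n$ copies of $K$ over $S$ with pairwise disjoint bodies, then $G\oplus_S K\in\C$.
\end{definition}

This can fail when the copies are strung along paths that $G$ needs for another purpose.

\begin{definition}
A \emph{necklace} $(Z,K)$ of \emph{width} $w\geq 0$ consists of:
\begin{itemize}
\item a graph $Z$, the \emph{frame}, and a graph $K$, the \emph{bead}, such that no edge of $K$ has both ends in $S:=V(Z)\cap V(K)$;
\item pairwise disjoint edges $s_1t_1,\dots,s_wt_w$ of $Z-S$;
\item pairwise disjoint directed paths $R_1,\dots,R_w$ in $K-S$, the \emph{rails}, which may be single vertices.
\end{itemize}
The \emph{chain} $K^n$ is formed from $n$ copies of $K$ over $S$ by joining, for each $i$, the end of $R_i$ in each copy to the start of $R_i$ in the next. It is itself a bead, with the concatenated rails. Let $Z^\circ$ be $Z$ without the edges $s_it_i$. The graph $Z[K^n]$ is obtained from $Z^\circ\oplus_S K^n$ by joining $s_i$ to the start and $t_i$ to the end of the $i$th rail, for each $i$. The necklace is \emph{locked} in $\C$ if
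\[Z[K^n]\in\C\text{ for all }n\geq 1,\qquad\text{but}\qquad Z\oplus_S K\notin\C.\]
\end{definition}

Reducing beads to their rails shows that $Z[K^m]$ is a topological minor of $Z[K^n]$ for $m\leq n$, and so is $Z$. A locked necklace has width at least $1$, since $Z[K^1]=Z\oplus_S K$ when $w=0$.

\begin{lemma}\label{lem:ramsey}
A finitely defined class without petal amalgamation has a locked necklace.
\end{lemma}

\begin{proof}
Let $K$ and $S$ witness the failure. We may delete the edges of $K$ inside $S$. For every $n$ there is a $G\in\C$ containing $n$ copies of $K$ over $S$ with disjoint bodies, such that $G\oplus_S K$ contains a subdivision $T$ of an excluded graph. Let $Y$ be the subgraph of $G$ formed by $T\cap G$ and $S$. Let $X$ consist of $S$ and the branch vertices of $T$ that lie in $G$. Then $Y$ is the union of $X$ and some paths, which we call threads, with ends in $X$ and with disjoint interiors outside $X$. The size of $X$ and the number of threads are bounded independently of $n$. Order the interior vertices of the threads linearly, by traversing the threads one after another.

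Discard the copies whose bodies meet $X$, and write $v^j$ for the $j$th copy of a vertex $v$ of $K-S$. By Ramsey's theorem we can retain $m$ copies, numbered $1,\dots,m$, where $m\to\infty$ with $n$, such that the following hold. First, whether $v^j$ lies on a thread, and on which one, does not depend on $j$. Let $U$ be the set of those $v$ for which it does lie on a thread. Second, for $u,v\in U$ the order of $u^j$ and $v^k$ depends only on $u$, $v$ and the sign of $j-k$. In particular each sequence $v^1,\dots,v^m$ is monotone.

Say that $u,v\in U$ \emph{interleave} if the order of $u^j$ and $v^k$ for $j<k$ is opposite to their order for $j>k$. In that case the sets $\{u^j,v^j\}$ appear one after another along a single thread, in increasing or decreasing order of $j$. Otherwise, by monotonicity, all copies of one of the two vertices precede all copies of the other. It follows that interleaving is an equivalence relation, with classes $U_1,\dots,U_w$ say. The copies $U_i^1,\dots,U_i^m$ of a class appear as successive blocks along a thread, and no other vertex of a retained body appears among them.

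Traverse this thread in the direction of increasing $j$. Let $R_i$ be the path with vertex set $U_i$ that follows the order within a block, and put $K':=K\cup R_1\cup\dots\cup R_w$. Let $s_i$ be the last vertex of $U_i^1$, and $t_i$ the first vertex of $U_i^m$. To obtain $Z$ from $Y$, replace the segment from $s_i$ to $t_i$ by an edge, for each $i$. Then shorten to length two every longer segment between successive vertices of $X\cup\{s_1,t_1,\dots,s_w,t_w\}$.

We have suppressed only non-branch vertices of $T$ outside $S$, so $Z\oplus_S K'\notin\C$. On the other hand, $Y$ and the copies $2,\dots,m-1$ together contain a subdivision of $Z[(K')^{m-2}]$, in which the edges of $R_i$ that are not in $K$ are realised by segments of threads. Hence $Z[(K')^{m-2}]\in\C$. As $Z$ and $K'$ have bounded size, the same necklace arises for arbitrarily large $m$, and this necklace is locked.
\end{proof}

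We next improve a locked necklace in two ways.

\begin{lemma}\label{lem:connected}
Let $\C$ be closed under topological minors. If $\C$ has a locked necklace, then it has one of minimum width in which $K-S$ is connected and every vertex of $S$ has a neighbour in $K$.
\end{lemma}

\begin{proof}
Minimise the width and then $|V(K)|$. A vertex of $S$ without a neighbour in $K$ could be removed from $K$. Suppose that $K=K_1\oplus_S K_2$, where both bodies are non-empty. Each rail belongs to one of the two parts, and by minimality no necklace with bead $K_1$ or $K_2$, carrying these rails, is locked. Threading $n$ copies of $K_1$ and $m$ copies of $K_2$ on their respective edges of $Z$ gives a topological minor of $Z[K^{\max(m,n)}]$, which is in $\C$. Since $(Z[K_2^m],K_1)$ is not locked, we get $Z[K_2^m]\oplus_S K_1\in\C$ for all $m$. Since $(Z\oplus_S K_1,K_2)$ is not locked either, we get $Z\oplus_S K\in\C$, a contradiction.
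\end{proof}

By definition, the $w$ strings of a locked necklace cannot all bypass a bead. We shall need that not even one of them can.

\begin{definition}
A locked necklace $(Z,K)$ is \emph{tight} if the following holds. Let $H\in\C$ contain $Z^\circ\oplus_S K$ as a subgraph. Let $Q_1,\dots,Q_w$ be disjoint paths in $H$, where $Q_i$ joins $s_i$ to $t_i$, has no interior vertex in $Z$, and meets $K$ only within $R_i$. Then $Q_i$ meets $R_i$ for every $i$.
\end{definition}

\begin{lemma}\label{lem:tight}
Let $\C$ be closed under topological minors, and let $(Z,K)$ be a locked necklace of minimum width. Then $(Z,K^L)$ is tight for some $L$.
\end{lemma}

\begin{proof}
Consider the finitely many necklaces obtained from $(Z,K)$ by keeping a proper subset of the distinguished edges, with their rails, and exchanging $s_i$ and $t_i$ for some $i$. The graphs $Z$ and $K$ are unchanged. These necklaces have smaller width and so are not locked. As $Z\oplus_S K\notin\C$, there is an $n$ such that, for each of them, threading $n$ beads gives a graph outside $\C$. Put $L:=(2w+1)n+2w$. The necklace $(Z,K^L)$ is clearly locked.

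Suppose that $H$ and $Q_1,\dots,Q_w$ violate tightness. Whenever $Q_i$ meets the $i$th rail of $K^L$, reroute it along that rail between its first and last vertices on the rail. The paths remain disjoint. Some $n$ consecutive beads contain none of these at most $2w$ first and last vertices. Each rerouted path either avoids these $n$ beads or runs through all of them along its rail, in one of the two directions. At least one path avoids them. Thus $H$ contains a subdivision of one of the graphs just shown to lie outside $\C$, a contradiction.
\end{proof}

\section{Preservation fails on classes with a locked necklace}\label{sec:fail}

We begin by showing that reachability is first-order definable on graphs that stay close to a shortest path.

\begin{lemma}\label{lem:theta}
For every $d\geq 1$ there is a first-order formula $\theta_d(s,t)$ such that in every finite graph:
\begin{enumerate}[(i)]
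\item if $\theta_d(s,t)$ holds, then there is a path from $s$ to $t$;
\item if there is a shortest $s$--$t$ path from which every vertex has distance at most $d$, then $\theta_d(s,t)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c:=4d$ and $R:=8c$. The formula says that either $\dist(s,t)\leq 3R$ or all of the following hold.
\begin{enumerate}[(a)]
\item Some vertex has distance exactly $3R$ from $s$. Any two vertices at the same distance $j\leq R$ from $s$ are within distance $2c$ of each other.
\item If $\dist(u,u')=\dist(v,v')=R$, $\dist(u,v')\geq R$, $\dist(v,u')\geq R$, $\dist(u',v')\leq 2c$ and $\dist(u,v)\leq 2c+2$, then $\dist(u,v)\leq 2c$.
\item If $\dist(u,u')=R$, and $u$ has distance more than $2R$ from both $s$ and $t$, then there is an $x$ with $\dist(u,x)\leq R$ and $\dist(u',x)>R+2c$.
\end{enumerate}
Only bounded distances occur, so this is first-order.

For (i), suppose that (a)--(c) hold and $t$ is not reachable from $s$. Let $L_j$ be the set of vertices at distance $j$ from $s$. We show by induction that any $u,v\in L_j$ have distance at most $2c$. For $j\leq R$ this is (a). For $j>R$, their neighbours in $L_{j-1}$ give $\dist(u,v)\leq 2c+2$. Now apply (b), taking $u',v'\in L_{j-R}$ on shortest paths from $s$ to $u$ and $v$.

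Let $L_j$ be the last non-empty level, so that $j\geq 3R$. Take $u\in L_j$, and $u'\in L_{j-R}$ at distance $R$ from $u$. The vertex $x$ given by (c) lies in one of $L_{j-R},\dots,L_j$. It is therefore within distance $R$ of $L_{j-R}$, and within distance $R+2c$ of $u'$. This is a contradiction.

For (ii), let $p_0,\dots,p_n$ be the path, where we may assume $n>3R$, and put $g(x):=\dist(s,x)$. If $x$ is within distance $d$ of $p_j$, then $|g(x)-j|\leq d$. Hence $g\leq n+d$, and
\[|g(x)-g(y)|\leq\dist(x,y)\leq|g(x)-g(y)|+c\qquad\text{for all }x,y.\]
This gives (a). In (b) we have $|g(u)-g(u')|\geq R-c>4c+2$, so $g(u)$ and $g(v)$ lie on the same side of both $g(u')$ and $g(v')$. By symmetry, assume that they lie above and that $g(u)\geq g(v)$. Then $g(u)-g(u')\leq R$ and $g(v)-g(u')\geq R-c$. So $g(u)-g(v)\leq c$ and $\dist(u,v)\leq 2c$. In (c) we have $2R<g(u)<n-2R+c$. Take $x:=p_{g(u)\pm(R-c)}$, on the side of $g(u)$ opposite to $g(u')$. Then $\dist(u,x)\leq R$ and $\dist(u',x)\geq 2(R-c)>R+2c$.
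\end{proof}

\begin{theorem}\label{thm:coloured}
Let $\C$ be closed under topological minors and have a locked necklace. Then, for some finite set of colours, homomorphism preservation fails on the coloured graphs whose underlying graph is in $\C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:tight} there is a tight necklace $(Z,K)$. Use $V(Z)\cup V(K)$ as the set of colours. Colour $Z$, $K$ and $G_n:=Z[K^n]$ by giving each copy of a vertex $v$ the colour $v$.

Let $H$ be a coloured graph and $z\colon Z^\circ\to H$ a homomorphism of coloured graphs. Let $U_i$ consist of $z(s_i)$, $z(t_i)$ and all vertices of $\beta(R_i)$, where $\beta$ ranges over the homomorphisms $K\to H$ of coloured graphs that agree with $z$ on $S$. Consider the following property of $H$.
\begin{quote}
$(\ast)$ Some vertex has two colours, or there is a $z$ such that, for every $i$, the graph $H[U_i]$ contains a path from $z(s_i)$ to $z(t_i)$.
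\end{quote}
This property is preserved by all homomorphisms, and every $G_n$ has it. The sets $U_i$ are first-order definable from the tuple $z$. So we obtain a first-order sentence $\phi$ by replacing the existence of the path in $(\ast)$ with $\theta_d(z(s_i),z(t_i))$, relativised to $U_i$, where $d:=|V(K)|$.

By Lemma~\ref{lem:theta}(i), $\phi$ implies $(\ast)$. Conversely, suppose that the underlying graph of $H$ is in $\C$, that no vertex has two colours, and that $z$ witnesses $(\ast)$. Let $Q_i$ be a shortest path from $z(s_i)$ to $z(t_i)$ in $H[U_i]$. For any $\beta$ as above, the colours force $z\cup\beta$ to be injective on $Z^\circ\oplus_S K$. They also force the paths $Q_i$ to satisfy the hypotheses in the definition of tightness. Hence $Q_i$ meets $\beta(R_i)$ for every $\beta$, so every vertex of $H[U_i]$ is within distance $d$ of $Q_i$. By Lemma~\ref{lem:theta}(ii), $H\models\phi$.

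Thus $\phi$ defines $(\ast)$ over the class, and is preserved by homomorphisms there. An induced substructure of $G_n$ satisfying $\phi$ contains a path from $s_1$ to $t_1$ whose interior vertices have colours in $R_1$. Such a path visits all $n$ beads. So $\phi$ has infinitely many minimal models, and Lemma~\ref{lem:minimal} applies.
\end{proof}

For extension preservation we can dispense with the colours, by marking the rails with distinct lengths.

\begin{theorem}\label{thm:ext}
Let $\C$ be closed under topological minors and have a locked necklace. Then $\C$ does not have the extension preservation property.
\end{theorem}

\begin{proof}
Take $(Z,K)$ as in Lemma~\ref{lem:connected}, and let $\Sigma$ be the two-way infinite chain of copies of $K$. Call a vertex outside $S$ a \emph{fork} if it has degree at least $3$ in $\Sigma$.

Suppose first that some rail contains no fork. Then $w=1$, $S=\emptyset$, and $K=R_1$ is a path, on $d$ vertices say. Given a graph $H$ and an injective homomorphism $z\colon Z^\circ\to H$, let $U$ consist of $z(s_1)$, $z(t_1)$ and the vertices of all $d$-vertex paths that avoid the image of $z$. Consider the property that, for some $z$, the vertices $z(s_1)$ and $z(t_1)$ are joined in $H[U]$. It is preserved by extensions, and it holds in each $Z[K^n]$. If $H\in\C$, then a joining path meets all of those $d$-vertex paths, as the necklace is locked. So $\theta_d$ defines the property over $\C$. A subgraph of $Z[K^n]$ with the property contains a subdivision of $Z$, and must therefore meet all $n$ beads. There are thus infinitely many minimal models, as required.

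From now on every rail contains a fork. The set of forks in one copy of $K$ is a \emph{cluster}. A \emph{link} is the segment of a rail of $\Sigma$ from its last fork in one copy to its first fork in the next. Subdivide the edges between consecutive copies, each at least twice, in a pattern that repeats after three copies. Do this so that the $3w$ links of a period have distinct lengths, all strictly between $\lambda$ and $2\lambda$, for some $\lambda\geq|V(K)|$. Call the result $\Sigma'$. In every third gap, cut each rail at an edge between two subdivision vertices. This presents $\Sigma'$ as the infinite chain of a new bead $B$, which contains three copies of $K$. Each $Z[B^n]$ is a topological minor of some $Z[K^{n'}]$, so $(Z,B)$ is locked.

A \emph{window} in a graph is an injective homomorphism from $B^3$ into it. Its \emph{cell} consists of three items: the image of the body of the middle bead, which we call the body of the cell, and the images of the two $w$-tuples of directed edges by which the rails enter and leave that bead.

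\begin{claim*}
If a window in $\Sigma'$ maps $S$ onto $S$, then its cell is the cell of one of the beads $B$ of $\Sigma'$.
\end{claim*}

The window maps forks to forks. In $\Sigma'-S$, forks of one cluster have distance less than $\lambda$, while forks of different clusters have distance more than $\lambda$. So each cluster is mapped into a cluster, and by injectivity onto it. A link is mapped to a path of length less than $2\lambda$ between two different clusters. By injectivity, this path has no interior vertex in either of the two, so it is a link. The lengths identify the rail and the position in the period. As the period is three, the window acts on clusters and links as a translation by a whole number of periods. In particular it maps the entering and leaving edges of the middle bead to those of a bead of $\Sigma'$. The body of the middle bead is connected, so it is mapped into, and hence onto, the body of that bead. This proves the claim.

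Two windows \emph{clash} if they agree on $S$ and their cells are different but have intersecting bodies. Let $G_\infty$ be the infinite graph obtained from $Z^\circ$ by attaching a one-way infinite chain of beads $B$ that starts at $s_1,\dots,s_w$, and another that ends at $t_1,\dots,t_w$. Every finite subgraph of $G_\infty$ is in $\C$. The vertices outside $S$ have degree at most some $\Delta$. Let $Y$ be the set of vertices of $G_\infty$ used by clashing pairs of windows that map $S$ onto $S$. By the claim, every such pair includes a window that meets $Z-S$. Since $B^3-S$ is connected, $Y$ is finite.

Choose $N>\max(\Delta,|V(Z)|)$ so large that $Y$ lies within $Z$ and the $N$ nearest beads of each chain. Let $F$ be $Z[B^{2N}]$, with the $w$ edges between the two middle beads as its distinguished edges $s'_it'_i$. Then $(F,B)$ is locked, and $F^\circ$ is an induced subgraph of $G_\infty$ containing $Y$.

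Given a graph $H$ and an injective homomorphism $z\colon F^\circ\to H$, call a window, and its cell, \emph{free} if the window agrees with $z$ on $S$ and the body of the cell avoids the image of $z$. Consider three statements.
\begin{itemize}
\item[$\alpha(z)$:] Two free windows clash.
\item[$\pi(z)$:] The map $z$ extends to an injective homomorphism $F[B^n]\to H$ for some $n\geq 1$.
\item[$\psi(z)$:] The entering edges of some free cell start at $z(s'_1),\dots,z(s'_w)$. The leaving edges of every free cell either end at $z(t'_1),\dots,z(t'_w)$ or are the entering edges of a free cell.
\end{itemize}
We show that $\pi(z)$ and $\psi(z)$ are equivalent when $H\in\C$ and $\alpha(z)$ fails. In this situation distinct free cells have disjoint bodies.

Given $\psi(z)$, follow the free cells, beginning with the one entered from the vertices $z(s'_i)$. This first cell has no free predecessor, and every cell has at most one. So no cell is repeated, and the sequence ends at the vertices $z(t'_i)$. This gives $\pi(z)$. Given $\pi(z)$, the $n$ beads supply free cells. The body of any free cell meets one of them, since otherwise $H$ contains a subdivision of $F\oplus_S B$. So there are no other free cells, and $\psi(z)$ holds.

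The first-order sentence $\phi:=\exists z\,(\alpha(z)\vee\psi(z))$ is therefore equivalent over $\C$ to $\exists z\,(\alpha(z)\vee\pi(z))$. The latter statement is preserved by injective homomorphisms and holds in every $F[B^n]$. We check that it fails in $G_\infty$.

Let $z\colon F^\circ\to G_\infty$ be an injective homomorphism. The vertices of $S$ have degree more than $\Delta$ in $F^\circ$, so $z$ permutes $S$. Composition with $z$ takes clashing windows to clashing windows. Hence $z(Y)\subseteq Y$, and so $z(Y)=Y$. Thus $Y$ lies in the image of $z$, and $\alpha(z)$ fails. Next, as $N>|V(Z)|$, the body of some bead of $F^\circ$ is mapped by $z$ into one of the two infinite chains. Translating it along that chain gives copies of $B$, attached to $S$ according to $z$, whose bodies avoid any given finite set. So $\pi(z)$ would give a subdivision of $F\oplus_S B$ in $G_\infty$, which is impossible.

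A subgraph of $F[B^n]$ with fewer than $n$ vertices misses the body of one of the $n$ beads. It is then isomorphic to a subgraph of $G_\infty$, and does not satisfy $\phi$. So $\phi$ is preserved by extensions over $\C$ and has infinitely many minimal models.
\end{proof}

\section{Preservation under petal amalgamation}\label{sec:hold}

Petal amalgamation applies only to pieces that are small compared with their number. We therefore need a form of wideness in which the scattered balls are small. Counting by weak reachability, as we do below, is a known technique for proving wideness; see~\cite{nprrs}.

\begin{lemma}\label{lem:balls}
Let $\C$ exclude $K_h$ as a topological minor, let $R\in\N$, and let $p\colon\N\to\N$. For every sufficiently large $G\in\C$ there are a number $d$, a set $S$ of fewer than $h$ vertices, and $p(d)$ vertices whose $R$-balls in $G-S$ are pairwise disjoint and have at most $d$ vertices each.
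\end{lemma}

\begin{proof}
We may assume $p\geq\binom h2$. Let $G$ have $n$ vertices, and order it so that $|W_{2R}(v)|\leq c$ for all $v$, with $c$ from Theorem~\ref{thm:wcol}. The \emph{weight} of $u$ is the number of $v$ with $u\in W_R(v)$. The weights sum to at most $cn$. Fix numbers $4c=d_0<d_1<\dots<d_{2c}$, where $d_{j+1}$ is sufficiently large in terms of $c$, $d_j$ and $p(cd_j)$. Assume $n\geq d_{2c}$.

The weights of the members of a set $W_R(v)$ meet at most $c$ of the $2c$ intervals $(d_j,d_{j+1}]$. So there is a $j$ such that, for at least $n/2$ vertices $v$, none of these weights lies in $(d_j,d_{j+1}]$. Call a vertex \emph{heavy} if its weight exceeds $d_{j+1}$. There are at most $cn/d_{j+1}\leq n/4$ heavy vertices, so at least $n/4$ of these vertices $v$ are not heavy. For each of them, let $S_v$ be the set of heavy members of $W_R(v)$.

If $S_v$ is non-empty and $y$ is its largest member, then $S_v\subseteq W_{2R}(y)$. Hence there are at most $1+2^ccn/d_{j+1}$ different sets $S_v$. So one set $S'$ equals $S_v$ for all $v$ in some set $A$ of size at least $d_{j+1}/(4(2^cc+1))$.

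Let $v\in A$, and let $u$ be joined to $v$ by a path of length at most $R$ in $G-S'$. The least vertex of this path lies in $W_R(u)\cap W_R(v)$ and has weight at most $d_j$. Put $d:=cd_j$. It follows that each $R$-ball of $G-S'$ centred in $A$ has at most $d$ vertices, and that each vertex lies in at most $d$ of these balls. We can therefore choose $|A|/d^2$ disjoint balls greedily. A fraction $2^{-c}$ of them have the same set $S$ of neighbours in $S'$. By the choice of $d_{j+1}$, this leaves at least $p(d)$ balls. They are also the $R$-balls of their centres in $G-S$. Finally $|S|<h$, since otherwise $\binom h2$ of the balls would join up $h$ vertices of $S$ into a subdivision of $K_h$.
\end{proof}

The next proof uses the idea, from~\cite{adg}, of comparing a substructure with an extension once the available local types have stabilised.

\begin{theorem}\label{thm:positive}
Let $\C$ be closed under subgraphs, exclude a topological minor, and have petal amalgamation. Then $\Str_\tau(\C)$ has the extension preservation property for every $\tau$.
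\end{theorem}

\begin{proof}
Let $\C$ exclude $K_h$ as a topological minor, and let $\phi$ be preserved by extensions over $\Str_\tau(\C)$. We show that a sufficiently large model $M$ of $\phi$ in this class is not minimal.

For an enumerated set $S\subseteq M$ with $|S|<h$, let $M/S$ be the following structure on $M\setminus S$. It has one relation for each way of filling some, but not all, of the places of a relation of $M$ with elements of $S$ (possibly filling none). Its Gaifman graph is $\Gaif(M)-S$, and disjoint unions of such structures correspond to amalgams over $S$. There is a sentence $\phi'$, depending only on $\phi$ and the enumerated structure $M[S]$, such that $M\models\phi$ if, and only if, $M/S\models\phi'$. Only finitely many sentences $\phi'$ arise. Write each as a Boolean combination of basic local sentences. Let $r\geq 1$ bound the radii, let $t$ bound the widths, and let $\ell$ bound the number of local conditions. Put $R:=(2\ell+3)r$.

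Apply Lemma~\ref{lem:balls} with a sufficiently fast growing $p$, and then the pigeonhole principle. We obtain $S$ and many disjoint $R$-balls in $M/S$, all isomorphic to one ball $B$ with centre $b$. Here ``many'' means more than $t\ell+1$, and at least the number that petal amalgamation requires for $K:=\Gaif(M[S\cup B])$ over $S$. This is possible because $K$ has fewer than $d+h$ vertices, while we start with $p(d)$ balls.

Let $T_j$ be the set of local conditions of $\phi'$ that hold, in some induced substructure of $B$, at some element whose distance from $b$ in $B$ is at most $j$. These sets increase with $j$, so $T_j=T_{j+2r}$ for some $j\leq 2r\ell$. For each $\psi\in T_j$ choose a witnessing substructure and element. Let $A_\psi$ be the $r$-ball of that element in that substructure. All elements of $A_\psi$ are within distance $j+r$ of $b$.

We define two structures. The first, $M^+$, is the disjoint union of $M/S$ and $t$ copies of each $A_\psi$. The second, $M^-$, is an induced substructure of $M/S$. For each $\psi\in T_j$, reserve $t$ of the balls, and delete from each of them the elements within distance $j+r$ of the centre that lie outside its copy of $A_\psi$. In one further ball, delete the centre.

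Consider a basic local sentence of $\phi'$, with local condition $\psi$. If $\psi\in T_j$, then both structures have $t$ elements that satisfy $\psi$ and have disjoint $r$-balls. So the sentence holds in both.

Suppose that $\psi\notin T_j=T_{j+2r}$. Then $\psi$ holds nowhere in the added copies. Nor does it hold, in either structure, at an element that is within distance $j+2r$ in $M/S$ of the centre of a modified ball. Indeed, the $r$-ball of such an element is an induced substructure of a copy of $B$, as $j+3r\leq R$. Every remaining element has the same $r$-ball in $M^+$ and in $M^-$. So $\psi$ holds at the same elements in both structures, and the same pairs of these elements have disjoint balls of the relevant radius. The sentence therefore has the same truth value in both.

Now restore $S$. Then $M^+$ becomes an extension of $M$. Its Gaifman graph is a subgraph of $\Gaif(M)$ with at most $t\ell$ copies of $K$ amalgamated over $S$, and this graph is in $\C$ by repeated petal amalgamation. Hence $M^+\models\phi'$, and so $M^-\models\phi'$. Thus $M$ has a proper induced substructure satisfying $\phi$.
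\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
Let $\C$ be a finitely defined class of graphs, for example a proper minor-closed class. The following are equivalent.
\begin{enumerate}
\item $\C$ has petal amalgamation.
\item $\C$ has no locked necklace.
\item $\C$ has the extension preservation property.
\item $\Str_\tau(\C)$ has the extension preservation property for every $\tau$.
\item $\Str_\tau(\C)$ has the homomorphism preservation property for every $\tau$.
\item For every finite set of colours, the coloured graphs with underlying graph in $\C$ have the homomorphism preservation property.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ramsey} gives (2)$\Rightarrow$(1), Theorem~\ref{thm:positive} gives (1)$\Rightarrow$(4), and Lemma~\ref{lem:minimal} gives (4)$\Rightarrow$(5). For (4)$\Rightarrow$(3) and (5)$\Rightarrow$(6), take a sentence about graphs or coloured graphs. Replace each atom $E(x,y)$ by $E(x,y)\vee E(y,x)$, and add the disjunct $\exists x\,E(x,x)$. The result agrees with the original on graphs, and has the corresponding preservation property on $\Str_\tau(\C)$. Finally, Theorems~\ref{thm:ext} and~\ref{thm:coloured} give (3)$\Rightarrow$(2) and (6)$\Rightarrow$(2).
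\end{proof}

The criterion is often easy to apply. A \emph{double fan} is a path together with two further non-adjacent vertices, each joined to all vertices of the path.

\begin{corollary}\label{cor:examples}
The conditions of Theorem~\ref{thm:main} hold for the $H$-minor-free graphs whenever $H$ is a $2$-connected minor of a double fan, such as a wheel or $K_{2,t}$ with $t\geq 2$. They fail for the graphs of pathwidth at most $k$, for every $k\geq 2$.
\end{corollary}

\begin{proof}
A class with $2$-connected excluded minors is closed under gluing along at most one vertex. So a locked necklace as in Lemma~\ref{lem:connected} has $|S|\geq 2$. Contracting the bodies of its beads then shows that the class contains all double fans. This proves the first statement.

For the second, take vertices $x,p_1,\dots,p_n$ and make each set $\{x,p_i,\dots,p_{i+k-1}\}$ a clique. Glue one new $(k+1)$-clique at $p_1$ and another at $p_n$. This graph has pathwidth $k$, and contains $\lfloor n/k\rfloor$ copies of $K_{k+1}$ over $\{x\}$ with disjoint bodies. Amalgamate one more copy at $x$. In a path decomposition of width $k$, each of the three glued cliques would be a bag, and the middle one would meet every path between the other two. But any two of them are joined by a path avoiding the third.
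\end{proof}

\section{Homomorphism preservation fails on classes of unbounded treewidth}\label{sec:plain}

The colours in condition (6) cannot always be omitted. Consider the class of all minors of cycles. It has a locked necklace, whose frame is a triangle and whose bead is a single vertex. Now let $\phi$ be preserved by homomorphisms over this class. If $\phi$ holds in $K_2$, then its minimal models have at most two vertices. Otherwise its models are odd cycles, and there are only finitely many, since long odd and even cycles agree on $\phi$. So the class has the homomorphism preservation property.

In richer classes, however, colours can be simulated. As in~\cite{de}, we use the rigidity of odd wheels. The \emph{$5$-wheel} consists of a $5$-cycle, the rim, and a hub adjacent to all its vertices.

\begin{lemma}\label{lem:wheels}
Let $\C$ be closed under topological minors, and let $(Z,K)$ be a locked necklace of minimum width. Suppose that $\C$ contains every graph obtained from some $Z[K^n]$ by subdividing edges and then repeatedly gluing on $5$-wheels at single vertices. Then $\C$ does not have the homomorphism preservation property.
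\end{lemma}

\begin{proof}
Subdivide each edge of $Z^\circ$ and of $K$ once. The new necklace is locked and has minimum width, and threading it gives triangle-free graphs. Replace its bead by a chain as in Lemma~\ref{lem:tight}. Let $G_n$ and $\phi$ be the coloured graphs and the sentence that the proof of Theorem~\ref{thm:coloured} associates with this tight necklace. Number the colours $1,\dots,m$.

Let $T$ consist of $2m$ copies of the $5$-wheel with hubs $h_1,\dots,h_{2m}$, where each $h_{k+1}$ is identified with a rim vertex of the $k$th wheel. Let $\gamma_j(x)$ be the existential-positive formula saying that some homomorphism from $T$ sends $h_{2j}$ to $x$. For a graph $H$, let $H^\gamma$ be $H$ with the colours defined by $\gamma_1,\dots,\gamma_m$. Substituting these formulas into $\phi$ gives a sentence $\hat\phi$ such that $H\models\hat\phi$ if, and only if, $H^\gamma\models\phi$. Any homomorphism $H\to H'$ is also a homomorphism $H^\gamma\to(H')^\gamma$. So $\hat\phi$ is preserved by homomorphisms over $\C$.

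Form $\hat G_n\in\C$ from $G_n$ by attaching to each vertex a new copy of $T$, identifying a vertex of colour $j$ with $h_{2j}$, and forgetting the colours. In $\hat G_n$, the only non-bipartite component of the neighbourhood of a hub is its own rim, and all other vertices have bipartite neighbourhoods. So a homomorphism $T\to\hat G_n$ sends each hub to a hub, and its rim to the rim of that hub. It therefore sends successive hubs to successive hubs of one copy of $T$. Consequently $\gamma_j$ holds exactly at the copies of $h_{2j}$.

Thus $\hat G_n^\gamma$ induces the original colouring on $G_n$, and $\hat G_n\models\hat\phi$. Moreover, no vertex has two colours, and the coloured vertices outside $G_n$ have no coloured neighbours. An induced subgraph of $\hat G_n$ satisfying $\hat\phi$ must then contain a path in $G_n$ from $s_1$ to $t_1$ whose interior vertices have colours in the first rail. So it has at least $n$ vertices, and $\hat\phi$ has infinitely many minimal models.
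\end{proof}

\begin{theorem}\label{thm:planar}
Let $\C$ be a proper class that is closed under topological minors and contains all planar graphs. Then $\C$ has a locked necklace, and has neither the homomorphism nor the extension preservation property. In particular, both properties fail on every proper minor-closed class of unbounded treewidth.
\end{theorem}

\begin{proof}
Let $G$ be a graph outside $\C$ of least crossing number. This number is $c+1$ for some $c\geq 0$, and $\C$ contains all graphs of crossing number at most $c$. Draw $G$ with $c+1$ crossings. Subdivisions of $G$ are also outside $\C$. We may therefore assume that two edges $xy$ and $st$ cross inside a disc whose boundary contains $x,s,y,t$ and whose interior meets nothing else of the drawing.

Let $Z:=G-xy$, with distinguished edge $st$. Let $K$ be the path $x,a,y$, where $a$ is a new vertex and is the only rail. Then $S=\{x,y\}$, and $Z\oplus_S K$ is a subdivision of $G$, so it is not in $\C$. The graph $Z[K^n]$ replaces the two crossing edges by a path from $s$ to $t$ whose interior vertices are adjacent to $x$ and $y$. This can be drawn in the disc without crossings, so $Z[K^n]$ has crossing number at most $c$.

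The necklace is thus locked, and its width $1$ is the minimum. Subdividing edges and gluing on planar graphs at single vertices do not increase the crossing number. So homomorphism preservation fails by Lemma~\ref{lem:wheels}, and extension preservation fails by Lemma~\ref{lem:minimal}. The last statement follows from the grid theorem.
\end{proof}

\begin{theorem}\label{thm:3conn}
Let $\C$ be a proper minor-closed class whose excluded minors are $2$-connected and have minimum degree at least $3$. Then $\C$ has the homomorphism preservation property if, and only if, it satisfies the conditions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
One direction follows from Lemma~\ref{lem:minimal}. For the other, take a locked necklace as in Lemma~\ref{lem:connected}. As in the proof of Corollary~\ref{cor:examples}, $\C$ contains all double fans, and hence the $5$-wheel. By the assumptions on the excluded minors, $\C$ is closed under subdividing edges and under gluing at single vertices. So Lemma~\ref{lem:wheels} applies.
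\end{proof}

For $2\leq t\leq 4$, the $K_t$-minor-free graphs are those of treewidth at most $t-2$, and these have extension preservation~\cite{adg}. Combining this with Corollary~\ref{cor:examples} and Theorem~\ref{thm:planar} gives the following.

\begin{corollary}
Each of the two preservation properties holds on the $K_t$-minor-free graphs if, and only if, $t\leq 4$. For $2\leq s\leq t$, each holds on the $K_{s,t}$-minor-free graphs if, and only if, $s=2$.
\end{corollary}

Finally, the bound on treewidth makes the classification effective.

\begin{theorem}\label{thm:decide}
There is an algorithm that, given a finite non-empty set of graphs, decides whether the class $\C$ excluding them as minors satisfies the conditions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
If none of the given graphs is planar, then the answer is no, by Theorem~\ref{thm:planar}. Otherwise compute a bound $k$ on the treewidth of $\C$. We search for a locked necklace as in Lemma~\ref{lem:connected}. Its frame and bead belong to $\C$, so they have treewidth at most $k$. Since $Z[K^n]$ has $K_{|S|,n}$ as a minor, we have $|S|\leq k$. The unions of one rail of $K^n$ with the body of one bead form a bramble of order at least $\min(w,n)$, so $w\leq k+1$.

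Fix $|S|$ and $w$ within these bounds. The class $\C$ is defined by a sentence of monadic second-order logic (MSO), of quantifier rank $q$ say. Regard a bead as a graph with constants for $S$ and for the ends of the rails. Compute a bound $m$ on the number of rank-$q$ MSO types of such graphs. By the composition theorem for MSO (see~\cite{ce}), the type of $K^{n+1}$ is determined by those of $K^n$ and $K$. So every type of a chain occurs among $K^1,\dots,K^m$. Likewise, for fixed $Z$, the type of $K^n$ determines whether $Z[K^n]\in\C$. Hence the necklace is locked exactly when $Z[K^m]\in\C$ and $Z\oplus_S K\notin\C$.

Both of these graphs are obtained by fixed MSO transductions from the disjoint union of $Z$ and $K$, with the two parts marked and the distinguished vertices named. The existence of disjoint rails with given ends is also expressible in MSO. We can therefore compute an MSO sentence saying that such a disjoint union describes a locked necklace. Satisfiability of MSO sentences over graphs of treewidth at most $k$ is decidable~\cite{ce}.
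\end{proof}

\section{Conclusion}

On classes defined by finitely many excluded topological minors, the {\L}o\'s-Tarski theorem is equivalent to an amalgamation property that makes no reference to logic. Once colours are allowed, so is the homomorphism preservation theorem. The property $(\ast)$ in the proof of Theorem~\ref{thm:coloured} is a Datalog query. So a locked necklace also refutes, for the coloured graphs over the class, the theorem of Ajtai and Gurevich~\cite{ag} that first-order definable Datalog queries are existential-positive.

Two questions are left open. The first is to characterise homomorphism preservation for \emph{uncoloured} graphs on the minor-closed classes of bounded treewidth that Theorem~\ref{thm:3conn} does not cover. Petal amalgamation is sufficient there, but the minors of cycles show that it is not necessary. The second is whether Theorem~\ref{thm:decide} extends to excluded topological minors, where the treewidth of a locked necklace is no longer bounded in advance.

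\end{document}
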